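# A short proof of the bounds on the zero forcing number of random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Bennett, English, MacRury and Prałat proved that, for large fixed $d$, the zero forcing number $Z$ of a random $d$-regular graph on $n$ vertices asymptotically almost surely satisfies
$$\left(\tfrac12-\varepsilon\right)\frac{\log d}{d}\le 1-\frac Zn\le(4+\varepsilon)\frac{\log d}{d}.$$
We give a one-page proof. Each inequality comes from one experiment with independent coin tosses. A separate final section shows that the same arguments improve the constants $\frac12$ and $4$ to $2$ and $2+\sqrt2$.

## 1. Introduction

Colour each vertex of a graph $G$ black or white. A black vertex with exactly one white neighbour may *force* that neighbour to become black. The *zero forcing number* $Z(G)$ is the least number of initially black vertices from which the whole graph can be turned black. So if $G$ has $n$ vertices, $n-Z(G)$ is the largest size of a white set that can be forced completely.

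Let $\mathcal G_{n,d}$ be a uniformly random $d$-regular graph on $n$ labelled vertices. The degree $d$ is fixed, $dn$ is even, and *a.a.s.* means with probability tending to $1$ as $n\to\infty$. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods. Logarithms are natural, and throughout
$$\lambda=\frac{\log d}{d}.$$

### Previous results

Kalinowski, Kamčev and Sudakov [5] showed that, for large $d$, a.a.s. $\lambda n/4\le n-Z(\mathcal G_{n,d})\le 40\lambda n$. The main theorem of Bal, Bennett, English, MacRury and Prałat [1, Theorem 1.2] states that for every $\varepsilon>0$ and all sufficiently large $d$, a.a.s.
$$(1-\varepsilon)\frac{\lambda n}{2}\ \le\ n-Z(\mathcal G_{n,d})\ \le\ (1+\varepsilon)\,4\lambda n. \tag{1}$$

Their proof of the left inequality analyses a greedy algorithm using the expander mixing lemma and Friedman's second eigenvalue theorem. A more elementary route follows from earlier work of Gentner and Rautenbach [4], who proved $n-Z(G)\ge(1-o_d(1))\lambda n$ for $d$-regular graphs of girth at least five. Their argument is local, so it also applies to $\mathcal G_{n,d}$. It uses a random vertex ordering, inclusion–exclusion, a Beta integral and the expansion of a product.

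The right inequality is proved by excluding large *bipartite holes*, that is, pairs of disjoint vertex sets with no edge between them. This reduction is from [5]. In [1] the holes are counted exactly according to the number of edges inside one side. The count is then estimated by Stirling's formula, maximised over that number, and expanded in a Taylor series. Prałat and Singh [6] later used a computation of the same kind for a related forcing parameter.

### What is new

We give a short proof of the following statement, which contains (1).

**Theorem 1.** *For every $\varepsilon>0$ and all sufficiently large fixed $d$, a.a.s.*
$$(1-\varepsilon)\lambda n\ \le\ n-Z(\mathcal G_{n,d})\ \le\ 4\lambda n .$$

For the right inequality, we fix the pairing of half-edges and choose the two sides of the hole at random. The pairs then behave independently. This removes the enumeration, Stirling's formula, the optimisation and the Taylor expansion.

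For the left inequality, we take one random set and discard the vertices that cannot be forced at once. This simplifies the idea of [4], to which the constant $1$ is due. The computation becomes a single line, with no eigenvalues, inclusion–exclusion or integrals.

Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem 1, extends the two arguments as follows.

**Theorem 2.** *For every $\varepsilon>0$ and all sufficiently large fixed $d$, a.a.s.*
$$(2-\varepsilon)\lambda n\ \le\ n-Z(\mathcal G_{n,d})\ \le\ (2+\sqrt2+\varepsilon)\lambda n .$$

To our knowledge both constants in Theorem 2 are new. The authors of [1] suggest that $2+\sqrt2$ is the true constant, as it is for the binomial random graphs treated in [5]. Theorem 2 proves one direction of this. We do not consider the separate numerical bounds in [1] for $d\le14$.

## 2. The pairing model

Give each vertex $d$ *points*, and take a uniformly random perfect matching (a *pairing*) of the $M=dn$ points. Each pair is an edge between the corresponding vertices.

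We quote one standard fact [2, 7]. The resulting multigraph is simple with probability tending to $e^{-(d^2-1)/4}>0$, and conditioned on being simple it is distributed as $\mathcal G_{n,d}$. Hence whatever holds a.a.s. in the pairing model holds a.a.s. in $\mathcal G_{n,d}$.

For fixed $\ell$, the expected number of $\ell$-cycles in the pairing model is at most $(nd^2)^\ell/(M-2\ell)^\ell=O(1)$. By Markov's inequality,
$$\text{a.a.s. only } o(n) \text{ vertices of } \mathcal G_{n,d} \text{ lie on cycles of length at most } \ell. \tag{2}$$

## 3. Proof that $n-Z\le4\lambda n$

**Lemma 3.** *Let $A$ and $B$ be disjoint sets of $an$ vertices each, where $0<a<1/2$. In the pairing model, the probability $\pi$ that no edge joins $A$ to $B$ is at most $(M+1)^2e^{-a^2M}$.*

*Proof.* Independently of each other and of the pairing, colour the points red, blue or grey with probabilities $a$, $a$ and $1-2a$. Let $E$ be the event that no red point is paired with a blue point. Whatever the pairing is, its $M/2$ pairs are coloured independently, so
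$$\mathbb P(E)=(1-2a^2)^{M/2}\le e^{-a^2M}.$$

Put $m=aM$ and $g=M-2m$. Let $C$ be the event that the numbers of red, blue and grey points are $(m,m,g)$. The sets $A$ and $B$ have $m$ points each, and the distribution of the pairing is invariant under permutations of the points. Hence $\mathbb P(E\mid C)=\pi$.

The colour counts equal $(i,j,k)$, where $i+j+k=M$, with probability
$$\frac{M!}{M^M}\cdot\frac{m^i}{i!}\cdot\frac{m^j}{j!}\cdot\frac{g^k}{k!}.$$
For a positive integer $c$, the quantity $c^i/i!$ is largest at $i=c$. So $(m,m,g)$ is a most likely outcome among at most $(M+1)^2$, and $\mathbb P(C)\ge(M+1)^{-2}$. The lemma follows from $\pi\le\mathbb P(E)/\mathbb P(C)$. ∎

(The bound on $\mathbb P(C)$ is the usual estimate from the method of types; see [3, Section 11.1].)

Now let $d\ge9$, $q=\lfloor2\lambda n\rfloor$ and $a=q/n$, so that $a<1/2$. Since $\binom nq\le(e/a)^q$, the probability that some two disjoint $q$-sets have no edge between them is at most
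$$\binom nq^2(M+1)^2e^{-a^2M}\ \le\ (M+1)^2\left(\frac{e^2}{a^2}\,e^{-ad}\right)^{q}.$$
As $n\to\infty$, the expression in the large brackets tends to $\big(e/(2\log d)\big)^2<1$. So a.a.s. there are no two such sets.

On the other hand, suppose that $n-Z(G)\ge2q$. Start from a smallest zero forcing set and stop after $q$ forces. The $q$ vertices that have forced are distinct, black, and have no white neighbour. At least $q$ vertices are still white, so $G$ does have two such sets.

Therefore a.a.s. $n-Z(\mathcal G_{n,d})<2q\le4\lambda n$. ∎

## 4. Proof that $n-Z\ge(1-\varepsilon)\lambda n$

By (2), it suffices to consider a fixed $d$-regular graph $G$ in which only $o(n)$ vertices lie on cycles of length $3$ or $4$.

Let $R$ be a set of vertices. A neighbour $v$ of a vertex $w\in R$ is *private* if $N[v]\cap R=\{w\}$. Let $R^*$ be the set of vertices of $R$ that have a private neighbour. If the white set is $R^*$, then each white vertex is forced by a private neighbour. Thus
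$$n-Z(G)\ge|R^*|.$$

Define $p$ by $(1-p)^d=\lambda$. Then
$$p=1-e^{-(\log d-\log\log d)/d},\qquad\text{so } p/\lambda\to1\text{ as }d\to\infty. \tag{3}$$
Put each vertex in $R$ independently with probability $p$.

Suppose that $w$ lies on no cycle of length $3$ or $4$. Then the $d$ sets $N[v]\setminus\{w\}$, for $v\in N(w)$, are pairwise disjoint and have size $d$. They avoid $R$ independently, each with probability $\lambda$. Therefore
$$\mathbb P(w\in R^*)=p\big(1-(1-\lambda)^d\big)\ge p\,(1-1/d). \tag{4}$$
By linearity of expectation, $n-Z(G)\ge\mathbb E|R^*|\ge p(1-1/d)(n-o(n))$. By (3), this is at least $(1-\varepsilon)\lambda n$ when $d$, and then $n$, is large. ∎

This completes the proof of Theorem 1, and hence of (1).

## 5. Supplement: proof of Theorem 2

### The constant $2$

We add a second random set, placed outside the neighbourhood of $R$. Keep $p$ and $R$ from Section 4, and put $r=p/\lambda$. By (3) and the inequality $1-e^{-x}\le x$,
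$$1-r\ge\frac{\log\log d}{\log d}>0.$$
Independently of $R$, put each vertex in a set $S$ independently with probability $r$. Let $B=S\setminus N[R]$, where $N[R]=\bigcup_{w\in R}N[w]$. Define $B^*$ from $B$ as $R^*$ was defined from $R$. We claim that
$$n-Z(G)\ge|R^*|+|B^*|. \tag{5}$$

For each $w\in R^*$, choose one neighbour $w'$ that is private with respect to $R$. These vertices are distinct and lie outside $R\cup B$. Let the white set consist of them and $B^*$. Each $w\in R^*$ is black and has $w'$ as its only white neighbour, so it forces $w'$. The white set is now $B^*$, which is forced as in Section 4. This proves (5).

By (2) with $\ell=7$, we may assume that for all but $o(n)$ vertices $w$, the ball of radius $3$ about $w$ induces a tree. Fix such a vertex $w$. We have
$$\mathbb P(w\in B)=r(1-p)^{d+1}=p(1-p).$$
Condition on $w\in B$, that is, on $w\in S$ and $N[w]\cap R=\emptyset$. Then:

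- each neighbour $v$ of $w$ lies outside $S$ with probability $1-r$;
- each vertex $u\in N(v)\setminus\{w\}$ lies in $B$ exactly when $u\in S$ and $N[u]\setminus\{v\}$ avoids $R$, which has probability $r\lambda=p$.

Over all $v$ and $u$, these events depend on disjoint sets of coin tosses. If $v\notin S$ and no vertex of $N(v)\setminus\{w\}$ lies in $B$, then $v$ is a private neighbour of $w$ with respect to $B$. This happens independently for the $d$ neighbours $v$, each time with probability
$$(1-r)(1-p)^{d-1}\ge(1-r)\lambda\ge\frac{\log\log d}{d}.$$
Hence $\mathbb P(w\in B^*)\ge p(1-p)(1-1/\log d)$. Taking expectations in (5) and using (3) and (4) gives $n-Z(G)\ge(2-\varepsilon)\lambda n$ when $d$, and then $n$, is large. ∎

### The constant $2+\sqrt2$

The proof of Lemma 3 works with any number of colours. Partition the vertices into $s$ nonempty classes, and declare some pairs of distinct classes *forbidden*. Let $f$ be the number of unordered pairs of vertices whose classes form a forbidden pair. Then, in the pairing model,
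$$\mathbb P(\text{none of these $f$ pairs is an edge})\le(M+1)^se^{-df/n}. \tag{6}$$

Indeed, give each point independently the class of a uniformly random vertex. The probability that no pair of the pairing receives a forbidden pair of classes is $(1-2f/n^2)^{M/2}\le e^{-df/n}$. As before, the vector of expected class counts is a most likely one, so it has probability at least $(M+1)^{-s}$. Conditioning on it gives (6).

We apply (6) to the truncated triangular pattern of non-edges introduced in [5] for binomial random graphs. Fix an integer $t>2/\varepsilon$, assume $\log d\ge et$, and put
$$k=\lceil\sqrt2\,t\rceil+1,\qquad L=2t+k,\qquad h=\lceil\lambda n/t\rceil .$$
Let $I$ be the set of pairs $(i,j)$ with $1\le i\le t+k$, $\ t<j\le L$ and $i<j$. Since $\binom k2>t^2$,
$$|I|=t^2+2tk+\binom k2\ \ge\ 2t(t+k)+1. \tag{7}$$

Suppose that $n-Z(G)\ge Lh$. Starting from a smallest zero forcing set, split the first $Lh$ forces into $L$ consecutive blocks of $h$. Let $V_i$ be the set of vertices that force in block $i$, and $W_i$ the set of vertices that are forced in it. The sets $V_i$ are pairwise disjoint, and so are the sets $W_i$.

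If $i<j$, $v\in V_i$ and $w\in W_j$, then $v$ and $w$ are non-adjacent, and $v$ is black strictly before $w$ is. In particular, no pair of vertices arises in both orders. So the $2(t+k)$ sets
$$V_1,\dots,V_{t+k},\qquad W_{t+1},\dots,W_L$$
determine $f=|I|h^2$ distinct non-edges $\{v,w\}$, where $v\in V_i$, $w\in W_j$ and $(i,j)\in I$.

We take a union bound over all sequences of $2(t+k)$ sets of size $h$ that determine $f$ distinct two-element sets in this way. Since $en/h\le et/\lambda\le d$, the number of sequences is at most
$$\binom nh^{2(t+k)}\le d^{\,2(t+k)h}.$$
Given a sequence, classify the vertices by which of its sets they belong to. This gives at most $4^L$ classes, and the $f$ pairs have the form required in (6). Since $df/n\ge|I|h(\log d)/t$, inequalities (6) and (7) bound the total probability by
$$(M+1)^{4^L}\,d^{\,2(t+k)h-|I|h/t}\ \le\ (M+1)^{4^L}d^{-h/t}\ \longrightarrow\ 0 .$$
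Thus a.a.s.
$$n-Z(\mathcal G_{n,d})<Lh\le(2+\sqrt2+2/t)\lambda n+L\le(2+\sqrt2+\varepsilon)\lambda n .$$
This completes the proof of Theorem 2. ∎
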